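\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\la}{\lessapprox}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\mathrm{Res}}

\title{Dispersive Decay and the Time Scale of the NLS Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

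\begin{document}
\maketitle

\begin{abstract}
For a quasilinear model of water waves of finite depth, Cummings and Wayne \cite{CW} justified the nonlinear Schr\"odinger approximation of wave packets of amplitude $\e$, with uniform error $O(\e^{3/2})$, for times $O(\e^{-2})$. For Schwartz envelopes of any size we prove the same error bound up to time $\e^{-9/2+\eta}$, for every $\eta>0$. We also find the time at which the approximation breaks down. Its relative $L^2$ error tends to zero for $t=o(\e^{-3})$ and, for all but finitely many carrier wave numbers, does not when $t$ is of order $\e^{-3}$. For envelopes that are merely in $H^3$ we reach times of order $\e^{-2}|\log\e|^{5/3}$. The proof combines a modified energy that gains regularity, space-time estimates for the quadratic interactions, and a bound for the linearized NLS flow.
\end{abstract}

\section{Introduction}

Small gravity waves on a fluid of unit depth have the dispersion relation $\omega(k)=\sgn(k)\sqrt{k\tanh k}$. Let $\Omega$ be the Fourier multiplier with symbol $i\omega(k)$. The system
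\begin{equation}\label{system}
\partial_tu=\Omega v,\qquad \partial_tv=\Omega(u+u^2),\qquad U=(u,v)(x,t)\in\R^2,\quad x\in\R,
\end{equation}
was used by Schneider and Wayne \cite{SW} as a model for such waves. Like the water wave problem, it is quasilinear and has resonant quadratic terms.

Fix $k_0>0$ and put $\omega_0=\omega(k_0)$, $c_g=\omega'(k_0)$, $X=\e(x+c_gt)$ and $T=\e^2t$. An envelope $a(X,T)$ defines the wave packet
\[
p[a]=\e\,a(X,T)e^{i(k_0x+\omega_0t)},\qquad \e\Psi[a]=\big(p[a]+\overline{p[a]}\big)\begin{pmatrix}1\\1\end{pmatrix}.
\]
The NLS approximation is $\e\Psi_{NLS}=\e\Psi[A]$, where
\begin{equation}\label{NLS}
\partial_TA=i\nu_1\partial_X^2A+i\nu_2|A|^2A,\qquad A|_{T=0}=A_0,
\end{equation}
\[
\nu_1=-\tfrac12\omega''(k_0),\quad \nu_2=\omega_0(\beta_2+2\beta_0),\quad
\beta_2=\frac{\omega(2k_0)^2}{4\omega_0^2-\omega(2k_0)^2},\quad \beta_0=-\frac1{1-c_g^2}.
\]
Packets with polarization $(1,-1)$ are obtained from the symmetry $(u,v)(x)\mapsto(u,-v)(-x)$.

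Cummings and Wayne \cite{CW} proved that if $A\in C([0,T_0],H^6)$, then an open set of solutions of \eqref{system} stays uniformly within $C\e^{3/2}$ of $\e\Psi_{NLS}$ for $0\le t\le T_0/\e^2$. We ask what happens later. Our starting point is that $\nu_1>0>\nu_2$ for every $k_0$ (Lemma \ref{lem:omega}). Thus \eqref{NLS} is defocusing, and its solutions are global and disperse.

Three definitions are needed for the statement. Let $\chi$ be a smooth even cutoff with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and let $\chi_\e(K)=\chi(20\e^{1/2}K)$. First, with $p_0=\e(\chi_\e(D)A_0)(\e x)e^{ik_0x}$, the initial packet together with its second harmonic and mean flow is
\[
U_0^\e=(p_0+\bar p_0)\begin{pmatrix}1\\1\end{pmatrix}
+\beta_2(p_0^2+\bar p_0^2)\begin{pmatrix}1\\2\omega_0/\omega(2k_0)\end{pmatrix}
+2\beta_0|p_0|^2\begin{pmatrix}1\\c_g\end{pmatrix}.
\]
Second, perturbations are measured in the following norm on $H^N$, where $t_*$ is the final time:
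\[
\|f\|_{N,t_*}=\|f\|_{H^N}+\|(|D|+t_*^{-1})^{-1/2}f\|_{L^2}\lesssim\|f\|_{H^N}+(\log t_*)^{1/2}\|f\|_{L^1}.
\]
Third, we correct $A$ by the exact linear dispersion:
\[
A_\e(T)=\chi_\e(D)e^{iT(L_\e-L_0)(D)}A(T),\quad
L_\e(K)=\frac{\omega(k_0+\e K)-\omega_0-\e c_gK}{\e^2},\quad L_0(K)=-\nu_1K^2 .
\]

\begin{theorem}\label{thm:main}
Given $k_0>0$, $A_0\in\Sc(\R)$ and $\eta>0$, there are $N$, $C$ and $\e_0>0$ with the following property. Let $0<\e<\e_0$ and
\begin{equation}\label{range}
t_*\ge\e^{-2},\qquad \e^{3/2}\le\rho\le\e^\eta t_*^{-1/3},\qquad \|U(0)-U_0^\e\|_{N,t_*}\le\rho .
\end{equation}
Then \eqref{system} has a unique solution $U\in C([0,t_*],H^N)$ with these data, and for $0\le t\le t_*$,
\begin{align}
\|U-\e\Psi_{NLS}\|_{L^\infty}&\le C\rho,\label{main1}\\
\|U-\e\Psi_{NLS}\|_{L^2}&\le C\e^{-\eta}\rho+C\e^{1/2}\min(1,\e^3t),\label{main2}\\
\|U-\e\Psi[A_\e]\|_{L^2}&\le \e^{-\eta}\rho.\label{main3}
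\end{align}
In particular, for $\rho=\e^{3/2}$ the uniform error is at most $C\e^{3/2}$ up to time $t_*=\e^{-9/2+3\eta}$.
\end{theorem}

By time $\e^{-3}$ the packet has itself decayed to amplitude $\e^{3/2}$. From then on the informative estimate is \eqref{main3}, since the $L^2$ norm of the packet remains of order $\e^{1/2}$. The next result shows that $\e^{-3}$ is the true time scale of the uncorrected approximation, and that the exponent $3/2$ is optimal on that scale.

\begin{corollary}\label{cor:sharp}
Let $0\ne A_0\in\Sc(\R)$, $U(0)=U_0^\e$, and $\mathrm{err}(t)=\|U-\e\Psi_{NLS}\|_{L^2}/\|\e\Psi_{NLS}\|_{L^2}$. If $t_\e=o(\e^{-3})$, then $\sup_{[0,t_\e]}\mathrm{err}\to0$ as $\e\to0$. If $\omega'''(k_0)\neq0$, which excludes finitely many $k_0$, then for every $\tau>0$,
\[
\lim_{\e\to0}\mathrm{err}(\tau\e^{-3})>0,\qquad
\liminf_{\e\to0}\e^{-3/2}\|(U-\e\Psi_{NLS})(\tau\e^{-3})\|_{L^\infty}>0 .
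\]
\end{corollary}

Theorem \ref{thm:main} also covers the unprepared data $U(0)=\e\Psi_{NLS}(0)$. For small $\eta$ we may take $\rho=\e|\log\e|$ and $t_*=\e^{-3+4\eta}$, and the relative error tends to zero on $[0,t_*]$. With no localization, and with less regularity of the envelope than in \cite{CW}, we still pass the classical time scale.

\begin{theorem}\label{thm:H3}
Given $k_0,C_1,\eta>0$, there are $N$, $C$ and $c,\e_0>0$ with the following property. Let $\|A_0\|_{H^3}\le C_1$, $0<\e<\e_0$, $t_*=c\,\e^{-2}|\log\e|^{5/3}$, and assume \eqref{range}. Then \eqref{system} has a unique solution $U\in C([0,t_*],H^N)$, and on $[0,t_*]$ it satisfies \eqref{main1} and $\|U-\e\Psi_{NLS}\|_{L^2}\le C\e^{-\eta}\rho$.
\end{theorem}

One price is paid in both theorems: perturbations are taken in $H^N$ with $N$ large, where \cite{CW} works in $H^2$. We do not claim that the exponent $9/2$ is optimal, and we treat only the model \eqref{system}.

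The NLS description of water waves goes back to Zakharov \cite{Z}. It was justified in infinite depth by Totz and Wu \cite{TW} and by Ifrim and Tataru \cite{IT}, in finite depth by D\"ull, Schneider and Wayne \cite{DSW} and by D\"ull \cite{Du}, and for other resonant quasilinear systems in \cite{DH,He}. These approximation results concern the time scale $\e^{-2}$. So do those of Masmoudi and Nakanishi \cite{MN} and Hong and Hong \cite{HH}, who brought tools from low regularity dispersive theory to the subject. The closest results on longer times that we know are by Feola and Giuliani \cite{FG}, for a quasilinear Klein--Gordon equation on large tori, and by Hofbauer and Schneider \cite{HS}, who use the integrability of KdV to approximate its scattering data by a linear Schr\"odinger equation. Extending the time scale is raised as a question in \cite{HH}, and its difficulty in the presence of continuous spectrum is pointed out in \cite{BG}. We know of no earlier result that reaches the breakdown time for a quasilinear equation on the line.

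We borrow several ideas. The energy follows the method of Hunter, Ifrim, Tataru and Wong \cite{HITW}, as in \cite{CW}, but is corrected further so that its derivative is of lower order. The distinction between time and space resonances is due to Germain, Masmoudi and Shatah \cite{GMS}. We implement it with Bourgain's modulation argument \cite{Bo} in the $V^2$ spaces of Koch and Tataru, following \cite{HHK}. Envelope equations with exact dispersion appear in \cite{CL,IT}. The decay of $A$ is taken from Deift and Zhou \cite{DZ} and from Planchon and Vega \cite{PV}. Our bound for the linearized NLS flow has precedents, for quadratic dispersion, in the work of Banica and Vega \cite{BV} and of Kawamoto and Mizutani \cite{KM}.

Section 2 reduces the theorems to one stability statement and estimates the residual. Sections 3 and 4 construct and differentiate an energy that controls the high frequencies. Section 5 treats the remaining frequencies, region by region. Section 6 closes the estimates and proves the theorems. The Appendix contains auxiliary lemmas and the analysis of the NLS flow.

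\textbf{Notation.} The Fourier transform is unitary, $D=-i\partial$, and the spectrum of a function is the support of its spatial Fourier transform. We write $L^qL^r$ for $L^q_tL^r_x$, or for $L^q_TL^r_X$ in the case of envelopes. We put $u_f=f+\bar f$, and $w=|\omega|$ denotes both a symbol and its multiplier. Constants in $\lesssim$ and $\asymp$ are independent of $\e,t_*,\rho$. The notation $f=O_\Sc(B)$ means that each Schwartz seminorm of $f$ is $O(B)$.

\section{Setup and the Residual}

Choose a smooth $\ell$ on $\R$ with $\ell(k)=\omega(k_0+k)-\omega_0-c_gk$ near $0$, with $-4\nu_1\le\ell''\le-\nu_1$, and with $\ell''$ constant outside a compact set. From now on $L_\e(K)=\e^{-2}\ell(\e K)$. For small $\e$ this changes nothing where $|K|\lesssim\e^{-1/2}$. The linearized envelope equation is
\begin{equation}\label{lin}
\partial_TW=iL_\e(D)W+i\nu_2(2|a|^2W+a^2\overline W).
\end{equation}
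It suffices to prove the theorems for $\eta\le1/6$. Both will follow from the next statement.

\begin{proposition}\label{prop:stab}
Given $k_0>0$ and $0<\eta\le1/6$, there are $\sigma\in(0,\eta)$, $N$, $C$ and $\e_0>0$ such that the following holds for $\e<\e_0$. Assume \eqref{range}. Let $a\in C^1([0,\e^2t_*],L^2)$ have spectrum in $|K|\le\e^{-1/2}/10$ and initial value $\chi_\e(D)A_0$. Suppose that on this time interval
\begin{itemize}
\item[(H1)] $\|a\|_{L^\infty H^1}+\|a\|_{L^2L^\infty}\le\e^{-\sigma}$;
\item[(H2)] the defect $\cD=\partial_Ta-iL_\e(D)a-i\nu_2|a|^2a$ satisfies $\|\cD\|_{L^1L^2}\le\e^{1-\sigma}$;
\item[(H3)] solutions of \eqref{lin} satisfy $\|W(T)\|_{L^2}\le\e^{-\sigma}\|W(T')\|_{L^2}$ for $T'\le T$.
\end{itemize}
Then $U$ exists in $C([0,t_*],H^N)$, and
\[
\|U-\e\Psi[a]\|_{L^\infty L^2}\le\e^{-\eta}\rho,\qquad
\|U-\e\Psi[a]\|_{L^\infty L^\infty}\le C\|U(0)-U_0^\e\|_{H^1}+\e^{\eta/2}\rho .
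\]
\end{proposition}

In the proof, $B\la B'$ means $B\lesssim\e^{-C'\sigma}B'$ with an absolute constant $C'$, independent in particular of $\sigma$ and $N$. Since \eqref{range} forces $t_*\le\e^{-9/2}$, powers of $\log t_*$ are $\la1$. We choose $\sigma$ small in terms of $\eta$, then an integer $N\ge66+10/\sigma$, and finally $\e_0$. Put
\[
d=\e^{1/2},\qquad \Lambda=\e^{-6\sigma},\qquad P=1_{|D|\le\Lambda},\qquad \Pi=1_{|D-k_0|\le d},\qquad \cL=\partial_t-iw .
\]
With $z=\frac12(u+\sgn(D)v)$ we have $u=u_z$ and $v=\sgn(D)(z-\bar z)$, and \eqref{system} becomes
\[
\cL z=\tfrac i2w(u^2).
\]

Let $p=p[a]$. Our approximate solution is
\[
z_a=p+c_0(D)|p|^2+c_2p^2+c_{-2}\bar p^2+c_3p^3+c_{-3}\bar p^3+c_{-1}|p|^2\bar p ,
\]
where $c_0(k)=\beta_0(1+c_g\sgn k)$ and
\[
c_j=\frac{\gamma_jw(jk_0)}{j\omega_0-w(jk_0)},\qquad \gamma_{\pm2}=\tfrac12,\quad\gamma_{\pm3}=\beta_2,\quad\gamma_{-1}=\beta_2+2\beta_0 .
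\]
The denominators are nonzero because $\omega$ is strictly concave on $(0,\infty)$. The pair $U_a=(u_a,v_a)$ corresponding to $z_a$ is a polynomial in $p,\bar p$, and $U_a(0)-U_0^\e$ is cubic. We have $u_a=u_p+u^{(2)}+u^{(3)}$, where $u^{(3)}$ is cubic and
\[
u^{(2)}=\beta_2(p^2+\bar p^2)+2\beta_0|p|^2,\qquad u_pu^{(2)}=\beta_2(p^3+\bar p^3)+(\beta_2+2\beta_0)|p|^2u_p.
\]
The error $R=Pz-z_a$ solves
\begin{equation}\label{Req}
\cL R=iwP\big[(u_p+u^{(2)})u_R\big]+\Res+\cE,
\end{equation}
\[
\Res=\tfrac i2w(u_a^2)-\cL z_a,\qquad \cE=iwP\big[u^{(3)}u_R+\tfrac12u_R^2+\tfrac12(u^2-(Pu)^2)\big].
\]

We work on an interval $I=[0,t_1)$ with $t_1\le t_*$, and extend functions on $I$ by zero. For right continuous $f:\R\to L^2$ tending to $0$ at $-\infty$, let
\[
\|f\|_V=\|f\|_{L^\infty L^2}+\sup_{s_0<\dots<s_n}\Big(\sum_j\|e^{-is_jw}f(s_j)-e^{-is_{j-1}w}f(s_{j-1})\|_{L^2}^2\Big)^{1/2}.
\]
With $\varpi=w+t_*^{-1}$, define
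\begin{gather*}
\|f\|_Y=\|\varpi^{-1/2}f\|_V,\qquad \|F\|_{Y'}=\Big\|1_I\int_0^te^{i(t-s)w}F(s)\,ds\Big\|_Y,\\
\|f\|_S=\|f(0)\|_{L^2}+\|\cL f\|_{L^1(I,L^2)},\qquad \|f\|_Z=\|f\|_{L^2L^\infty}+\e^{-1/2}\|f\|_S .
\end{gather*}
The weight $\varpi$ takes over the role of the weight $\vartheta$ in \cite{SW,CW}. Bounded multipliers act boundedly on $V,Y,Y'$ and $S$. Moreover $\|f\|_V\lesssim\|f\|_S$, and
\begin{equation}\label{dual}
\|F\|_{Y'}\lesssim\|\varpi^{-1/2}F\|_{L^1L^2},\qquad
\|w1_\Sigma(D)H\|_{Y'}\lesssim\sup_g\Big|\iint H\bar g\,dx\,dt\Big| .
\end{equation}
Here the supremum is over $g$ supported in $I$, with spectrum in $\Sigma$ and $\|g\|_Y\le1$. To see the second bound, dualize the sum of squares in $\|\cdot\|_V$. This produces a test function that is piecewise a free wave $e^{itw}g_j$ with $\sum\|g_j\|_{L^2}^2\le1$, and so is bounded in $V$. Then use $w\le\varpi$.

Let $p_j=(D-k_0)^jp$ for $j\geq 0$, and let $\cD_p=\e^2p[\cD]$, so that $\cL p=i\nu_2|p|^2p+\cD_p$. The spectra of $p$ and $\cD_p$ lie within $d/10$ and $3d/10$ of $k_0$. Scaling, (H1), (H2) and Bernstein's inequality give
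\begin{equation}\label{pbounds}
\|p\|_{L^\infty L^\infty}\la\e,\qquad \|\cD_p\|_{L^1L^2}\la\e^{3/2},\qquad \|p_j\|_Z\la d^j,\qquad\|p_{j+1}\|_S\la d^j\e^{3/2},
\end{equation}
uniformly in $j$.

\begin{lemma}\label{lem:res}
We have $\|\Res\|_{Y'}\la\e^{3/2}$, and the spectrum of $\Res$ lies in a fixed set of measure $O(d)$.
\end{lemma}

\begin{proof}
The spectrum lies within $d$ of $\{jk_0:|j|\le6\}$. We use one estimate from Section 5, whose proof does not depend on this lemma. Proposition \ref{prop:tri}(c), \eqref{dual} and \eqref{pbounds} give
\begin{equation}\label{quadres}
\|w(p_jp_l)\|_{Y'}\la d^{j+l-1}\e^{3/2}\qquad(j+l\ge1).
\end{equation}
The same holds if either factor is conjugated, or if $p_1$ is replaced by $(w-\omega_0)p$.

The terms of degree at least four in $u_a^2$ are $\la\e^{3/2}$ in $L^1L^2$ by \eqref{pbounds}. We sort the other terms by their harmonic $j$. For $j=1$ they are $i(\beta_2+2\beta_0)(w-\omega_0)(|p|^2p)-\cD_p$. Their $L^1L^2$ norm is at most a constant times $\|p\|_{L^2L^\infty}^2\|p_1\|_{L^\infty L^2}+\|\cD_p\|_{L^1L^2}\la\e^{3/2}$.

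For $j\ne0,1$, let $p^{[j]}$ be the monomial that multiplies $c_j$. The contribution is
\[
i\big[\gamma_jw-c_j(j\omega_0-w)\big]p^{[j]}-c_j(\partial_t-ij\omega_0)p^{[j]} .
\]
The symbol in brackets vanishes at $jk_0$. By the Leibniz rule we therefore get bounded multipliers applied to copies of $p^{[j]}$ in which one factor $p$ is replaced by $p_1$, $(w-\omega_0)p$ or $\cL p$. The cubic terms, and the quadratic terms containing $\cL p$, are $\la\e^{3/2}$ in $L^1L^2$. The others are covered by \eqref{quadres}, since $w\asymp1$ on their spectra.

For $j=0$ the contribution is
\[
i\big[w-c_0(D)(c_gD-w)\big]|p|^2-c_0(D)(\partial_t-c_g\partial_x)|p|^2 .
\]
Since $c_0(k)(c_gk-|k|)=|k|$, the symbol in brackets is $O(|k|^3)$. As $D|p|^2=p_1\bar p-p\bar p_1$, \eqref{quadres} applies to the first term. With the Taylor series $\ell(k)=\sum_{n\ge2}\ell_nk^n$,
\[
(\partial_t-c_g\partial_x)|p|^2=iD\sum_{n\ge2}\ell_n\sum_{j+l=n-1}p_j\bar p_l+2\re(\bar p\cD_p).
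\]
The series is summed using \eqref{quadres}, because $|k|\lesssim w(k)$ here. Finally,
\[
\|\varpi^{-1/2}(\bar p\cD_p)\|_{L^1L^2}\lesssim(\log t_*)^{1/2}\|\bar p\cD_p\|_{L^1L^1}\la\e^2 .\qedhere
\]
\end{proof}

\section{The Energy}

Quasilinearity matters only for $(1-P)U$, which we control by a high Sobolev norm of the whole solution. Let $m(t)=\|U(t)\|_{W^{10,\infty}}$. A cubic energy estimate of the usual kind allows growth like $\exp(C_N\int m^2dt)$. This is too weak, because $\int m^2dt$ is unbounded as $\e\to0$. We replace the exponential by a power.

\begin{proposition}\label{prop:energy}
For $N\ge12$ there are $m_0,C>0$ such that every solution $U\in C([0,t_1],H^N)$ with $\|U(0)\|_{H^N}\le1$, $m\le m_0$ and $\int_0^{t_1}m^3dt\le1$ satisfies
\[
\sup_{[0,t_1]}\|U\|_{H^N}\le C\Big(1+\int_0^{t_1}m^2dt\Big)^{2N}.
\]
\end{proposition}

Write $\su=\partial_x^Nu$ and $\sv=\partial_x^Nv$. The quantity $\int(1+2u)\su^2+\sv^2$ symmetrizes \eqref{system}, as in \cite{CW}. So the standard energy method gives local existence, uniqueness, continuous dependence and persistence of regularity, and solutions continue while $\|U\|_{H^N}$ is bounded and $|u|\le1/4$. We may therefore compute with smooth solutions.

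For a symbol $b$ on the plane $k_1+k_2+k_3=0$, put
\[
\mathcal M_b(f_1,f_2,f_3)=(2\pi)^{-1/2}\iint b\,\hat f_1(k_1)\hat f_2(k_2)\hat f_3(k_3)\,dk_1dk_2 .
\]
The functions $u^\pm=\frac12(u\pm v)$ solve $\partial_tu^\pm=\pm\Omega(u^\pm+\frac12u^2)$. Our energy is $E=E_0+E_1+E_2$, with
\begin{align*}
E_0&=\int u^2+v^2+\tfrac23u^3+\su^2+\sv^2\,dx,\\
E_1&=\frac23\sum_{s\in\{\pm\}^3}\mathcal M_{b_s}(u^{s_1},u^{s_2},u^{s_3}),\qquad
b_s=\frac{\sum_js_j\omega(k_j)k_j^{2N}}{\sum_js_j\omega(k_j)},\\
E_2&=\int-\tfrac12u^2\su^2+\tfrac32u^2\sv^2+\tfrac32(u^2)_t\,\su\,\Omega^{-1}\sv+3u^3\su^2\,dx .
\end{align*}
The normal form correction $E_1$ removes the cubic terms from $\partial_tE_0$. The correction $E_2$ removes the quartic and quintic terms that carry too many derivatives. To identify those terms we need the leading part of $E_1$.

\begin{lemma}\label{lem:symbol}
The symbols $b_s$ are smooth, and
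\begin{equation}\label{E1}
E_1=\int u(\su^2-\sv^2)-(\Omega v)\,\su\,\Omega^{-1}\sv-(4N+1)(\partial_x\Omega^{-1}v)\,\su\,\jb D^{-1/2}\sv\,dx+E_1',
\end{equation}
where $E_1'$ is a finite sum of forms $\mathcal M_b(u^\pm,u^\pm,u^\pm)$ that satisfy
\begin{equation}\label{rem}
|\mathcal M_b(f_1,f_2,f_3)|\lesssim\|f_1\|_{H^{N-1/2}}\|f_2\|_{H^{N-1/2}}\|f_3\|_{W^{5,\infty}} .
\end{equation}
\end{lemma}

\begin{proof}
If all signs agree, the numerator and the denominator vanish on the three lines $k_j=0$, so they are smooth multiples of $k_1k_2k_3$. For the denominator, the quotient does not vanish, by \eqref{resonance}. If $s_1=s_2=-s_3$, the numerator vanishes at $k_3=0$. The denominator is then $\pm k_3$ times the positive function $\int_0^1\omega'(k_1+\theta k_3)d\theta+\omega(k_3)/k_3$. This proves smoothness.

Call a symbol negligible if it and all its derivatives are $O(\max_j\jb{k_j}^{2N-1}\min_j\jb{k_j})$, and write $\equiv$ for equality modulo such symbols. After a smooth partition of unity according to the smallest $\jb{k_j}$ and a relabeling, negligible symbols satisfy \eqref{rem} by Lemma \ref{lem:mult}. Where the $\jb{k_j}$ are comparable, $b_s$ is negligible by smoothness and \eqref{resonance}.

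By symmetry it remains to consider $\jb{k_3}\ll|k_1|$. If $s_2=-s_1$, expanding the denominator about $2s_1\omega(k_1)$ gives
\begin{equation}\label{b1}
b_s\equiv k_1^{2N}\Big(1-s_1s_3\frac{\omega(k_3)}{2\omega(k_1)}\Big).
\end{equation}
If $s_2=s_1$, put $h=s_1s_3k_3/\omega(k_3)=O(\jb{k_3}^{1/2})$. Then
\begin{equation}\label{b2}
b_s=\frac{k_3^{2N}-h\int_0^1(k^{2N}\omega)'(k_1+\theta k_3)\,d\theta}{1-h\int_0^1\omega'(k_1+\theta k_3)\,d\theta}\equiv-(2N+\tfrac12)h|k_1|^{2N-1/2}.
\end{equation}
In terms of the $u^{s_j}$, the integral in \eqref{E1} has the smooth symbol
\[
(-k_1k_2)^N\Big[1-s_1s_2-s_2s_3\frac{\omega(k_3)}{\omega(k_2)}-(4N+1)s_2s_3\frac{k_3}{\omega(k_3)}\jb{k_2}^{-1/2}\Big],
\]
which is negligible outside the region $\jb{k_3}\ll|k_1|$. Average it over the six permutations of the pairs $(s_j,k_j)$. In that region only the identity and the transposition $(12)$ contribute, and they give $\frac23$ times \eqref{b1} or \eqref{b2}.
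\end{proof}

It follows that $E\asymp\|U\|_{H^N}^2$ when $m\le m_0$ and $m_0$ is small.

\section{Evolution of the Energy}

In this section $\simeq$ denotes equality up to $O(m^2\|U\|_{H^N}\|U\|_{H^{N-1/2}}+m^3\|U\|_{H^N}^2)$. Lemma \ref{lem:mult} gives
\begin{gather*}
\su_t=\Omega\sv,\qquad \sv_t=\Omega\su+2\Omega(u\su)+g,\qquad\|g\|_{L^2}\lesssim m\|U\|_{H^{N-1/2}},\\
\|[B,\phi]f\|_{L^2}\lesssim\|\phi\|_{W^{5,\infty}}\|f\|_{H^{-1/2}}\quad\text{for }B=\Omega\text{ and }B=\jb D^{-1/2}\Omega .
\end{gather*}
The functions $u_t$, $u_{tt}$ and $\partial_x\Omega^{-1}v$ are $O(m)$ in $W^{5,\infty}$. Put $I_j=\int u^j\su\,\Omega\sv\,dx$.

The integral of $u^2+v^2+\frac23u^3$ is conserved, so $\partial_tE_0=-2\int u^2\,\Omega D^{2N}v$. In terms of the $u^{s_j}$ this has the symmetrized symbol $-\frac{2i}3\sum s_j\omega(k_j)k_j^{2N}$. It is canceled by the derivative of $E_1$ along the linear flow. Hence $\partial_t(E_0+E_1)$ is the derivative of $E_1$ in the direction $(0,\Omega(u^2))$.

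The remainder $E_1'$ contributes $\simeq0$ by \eqref{rem}, because $\|\Omega(u^2)\|_{H^{N-1/2}}\lesssim m\|U\|_{H^N}$ and $\|\Omega(u^2)\|_{W^{5,\infty}}\lesssim m^2$. So do the terms in which the coefficients $\Omega v$ and $\partial_x\Omega^{-1}v$ in \eqref{E1} are differentiated. The three explicit terms therefore contribute
\[
-4\int u\sv\,\Omega(u\su)\simeq4I_2,\qquad -\int(u^2)_t\su^2,\qquad -2(4N+1)\int\phi\,\su\,B(u\su),
\]
with $\phi=\partial_x\Omega^{-1}v$ and $B=\jb D^{-1/2}\Omega$. Since $B$ is antisymmetric, the last integral equals $\frac12\int\su\,(\phi[B,u]-u[B,\phi])\su\simeq0$. Thus
\[
\partial_t(E_0+E_1)\simeq4I_2-\int(u^2)_t\su^2 .
\]
The same commutator estimates give
\begin{align*}
\partial_t\int u^2\su^2&=\int(u^2)_t\su^2+2I_2,&
\partial_t\int u^2\sv^2&\simeq\int(u^2)_t\sv^2-2I_2-4I_3,\\
\partial_t\int(u^2)_t\,\su\,\Omega^{-1}\sv&\simeq\int(u^2)_t(\su^2-\sv^2),&
\partial_t\int u^3\su^2&\simeq2I_3 .
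\end{align*}
With the coefficients chosen in $E_2$, all these terms cancel and $\partial_tE\simeq0$.

The conservation law gives $\|U\|_{L^2}\lesssim1$. By interpolation,
\[
\partial_tE\lesssim m^2E^{1-1/(4N)}+m^3E .
\]
Gronwall's inequality for $(1+E)^{1/(4N)}$ now proves Proposition \ref{prop:energy}.

\section{Space-Time Resonances}

\subsection{Trilinear estimates}

All functions in this subsection have spectrum in $|k|\le\Lambda$. For $\lambda=2^j/t_*$ with $j\ge1$, let $P_\lambda=1_{\lambda/2<|D|\le\lambda}$. The lowest block is $P_{1/t_*}=1_{|D|\le1/t_*}$. There are $O(|\log\e|)$ blocks, so it is enough to estimate one block at a time. Note that
\begin{equation}\label{block}
\|P_\lambda f\|_V\lesssim\lambda^{1/2}\|f\|_Y .
\end{equation}

We use the following property of $V$ from \cite[Section 2]{HHK}. If $\|f\|_V\le1$, then $f=\sum_{j\ge0}f_j$, where $f_j$ is piecewise a free wave, with $O(4^j)$ pieces, each of $L^2$ norm $O(2^{-j})$. We call this the step decomposition.

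Let $Q_{<M}=e^{itw}\chi(D_t/M)e^{-itw}$ and $Q_{\ge M}=1-Q_{<M}$. The function $Q_{<M}f$ is an average of the translates $e^{isw}f(\cdot-s)$ against an integrable kernel of width $1/M$. Such a translate differs from $f$ by $O(|s|^{1/2}\|f\|_V)$ in $L^2L^2$, and by $O(|s|\|f\|_S)$ in $L^1L^2$. Hence $Q_{<M}$ is bounded on $V$, and
\begin{equation}\label{mod}
\|Q_{\ge M}f\|_{L^2L^2}\lesssim M^{-1/2}\|f\|_V,\qquad\|Q_{\ge M}f\|_{L^1L^2}\lesssim M^{-1}\|f\|_S .
\end{equation}

For $\lambda>1/t_*$, Lemma \ref{lem:omega}, van der Corput's lemma and the $TT^*$ argument give the Strichartz estimate $\|e^{itw}P_\lambda f_0\|_{L^4L^\infty}\la\lambda^{-1/4}\|f_0\|_{L^2}$. It extends to $V$ by the step decomposition, in which the $j$th term contributes a factor $2^{-j/2}$. By H\"older's inequality in time and averaging over translates, functions supported in $I$ satisfy
\begin{equation}\label{strich}
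\|P_\lambda f\|_{L^2L^\infty}+\|Q_{<M}P_\lambda f\|_{L^2L^\infty}\la t_*^{1/4}\lambda^{-1/4}\|P_\lambda f\|_V .
\end{equation}
For the lowest block, \eqref{strich} follows from Bernstein's inequality.

Let $\cT(f,g,h)$ be the maximum of $|\iint fgh\,dx\,dt|$ over all ways of conjugating the factors. We call a function \emph{transversal} if its spectrum lies in $|k-k_0|\ge d/2$.

\begin{proposition}\label{prop:tri}
Let $f,g,h,\pi$ be supported in $I$, and let $\pi$ have spectrum in $|k-k_0|\le d/10$.
\begin{itemize}
\item[(a)] $\cT(f,g,h)\la t_*^{1/3}\|f\|_Y\|g\|_Y\|h\|_Y$.
\item[(b)] If $g$ is transversal, then $\|\pi g\|_{L^2L^2}\la\e^{1/4}\|\pi\|_Z\|g\|_V$. Here $g$ need not be supported in $I$.
\item[(c)] $\cT(\pi,g,h)\la\|\pi\|_Z\|g\|_Y\|h\|_Y$.
\item[(d)] If $g$ and $h$ are transversal, then $\cT(\pi,g,h)\la\e^{1/4}\|\pi\|_Z\|g\|_Y\|h\|_Y$.
\end{itemize}
\end{proposition}

\begin{proof}
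Normalize the norms on the right to be $1$.

(a) Take blocks of sizes $\mu\le\lambda\le\lambda'$. We may assume $\lambda'\asymp\lambda$, since otherwise the integral vanishes. Bernstein's inequality and \eqref{block} bound it by $Ct_*\mu\lambda$. This suffices if $\mu=1/t_*$ or $\lambda\le t_*^{-1/3}$. Otherwise let $M=c\mu\lambda^2\Lambda^{-5/2}$ with $c$ small. By \eqref{resonance}, the integral vanishes when $Q_{<M}$ is applied to all three factors. It is therefore a sum of three terms, in each of which one factor carries $Q_{\ge M}$ and the others carry $Q_{<M}$ or nothing. Estimate that factor in $L^2L^2$. At least one of the other two has frequency $\asymp\lambda$. Estimate it by \eqref{strich}, and estimate the last factor in $L^\infty L^2$. The result is
\[
\la\mu^{1/2}\lambda\,M^{-1/2}\,t_*^{1/4}\lambda^{-1/4}\la t_*^{1/4}\lambda^{-1/4}\le t_*^{1/3}.
\]

(b) The group velocity $w'$ is negative for $k<0$, and positive and strictly decreasing for $k>0$. So $|w'(k)-w'(k')|\gtrsim d$ for $k$ and $k'$ in the spectra of $\pi$ and $g$. The map $(k,k')\mapsto(k+k',w(k)+w(k'))$ is injective when $k'$ is restricted to one of $(-\infty,0)$, $(0,k_0-d/2)$, $(k_0+d/2,\infty)$. For free waves with these spectra, Plancherel's theorem gives
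\[
\|e^{itw}\pi_0\cdot e^{itw}g_0\|_{L^2L^2}\lesssim d^{-1/2}\|\pi_0\|_{L^2}\|g_0\|_{L^2}.
\]
By Duhamel's formula for $\pi$, it follows that $\|\pi e^{itw}g_0\|_{L^2L^2}\lesssim d^{-1/2}\e^{1/2}\|g_0\|_{L^2}=\e^{1/4}\|g_0\|_{L^2}$. Summing squares over the pieces, each term of the step decomposition satisfies $\|\pi g_j\|_{L^2L^2}\lesssim\e^{1/4}$. It also satisfies $\|\pi g_j\|_{L^2L^2}\lesssim2^{-j}\|\pi\|_{L^2L^\infty}$. The sum over $j$ costs a logarithm.

(c), (d) Let $g$ and $h$ be single blocks, and let $\mu$ be the smaller size. Then $\|g\|_V\|h\|_V\la\mu^{1/2}$. By Bernstein's inequality $\|gh\|_{L^\infty L^2}\la\mu$, also after $Q_{<M}$ is applied to the factors. If $\mu=1/t_*$, then $\cT\la t_*\e^{1/2}\mu=\e^{1/2}$.

Otherwise, since $\pi$ has frequency close to $k_0$, \eqref{resonance} provides an $M$ with $M^{-1}\la\mu^{-1}$ for which the product of the three low modulation parts has integral zero. Therefore
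\begin{align*}
\cT\le{}&\|Q_{\ge M}g\|_{L^2L^2}\|\pi h\|_{L^2L^2}+\|Q_{\ge M}h\|_{L^2L^2}\|\pi Q_{<M}g\|_{L^2L^2}\\
&+\|Q_{\ge M}\pi\|_{L^1L^2}\|Q_{<M}g\,Q_{<M}h\|_{L^\infty L^2}.
\end{align*}
By \eqref{mod}, the last term is $\la\e^{1/2}$. The first two are $\la1$ because $\|\pi\|_{L^2L^\infty}\le1$. In the transversal case they are $\la\e^{1/4}$ by (b).
\end{proof}

\subsection{In the region away from $k_0$}

Write $q=\Pi R$ and $r=(1-\Pi)R=r_1+r_2$, where
\[
r_1=\int_0^te^{i(t-s)w}iw(u_pu_q)\,ds .
\]
The spectra of $u_pu_q$ and $r_1$ lie within $2d$ of $\{0,\pm2k_0\}$. By \eqref{dual} and Proposition \ref{prop:tri}(c),
\begin{equation}\label{r1}
\|r_1\|_Y\la\|q\|_Y .
\end{equation}
By \eqref{Req}, the other part solves
\begin{equation}\label{r2eq}
\cL r_2=(1-\Pi)(\Res+\cE)+\mathcal G,\qquad\mathcal G=iwP(1-\Pi)\big[u_pu_r+u^{(2)}u_R\big].
\end{equation}
The test functions $g$ for $\mathcal G$ in \eqref{dual} are transversal, and so is $r$. Part (d) of the proposition applies to $u_pu_r$. For $u^{(2)}u_R$ we use part (b) and
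\[
\iint|p|^2|R||g|\le\|pR\|_{L^2L^2}\|pg\|_{L^2L^2}.
\]
Also $\|\varpi^{-1/2}R(0)\|_{L^2}\lesssim\rho$, by \eqref{range} and because the cubic terms in $z_a(0)$ are $\la\e^{5/2}$ in this norm. With Lemma \ref{lem:res} we conclude that
\begin{equation}\label{r2}
\|\mathcal G\|_{Y'}\la\e^{1/4}\|R\|_Y,\qquad\|r_2\|_Y\la\rho+\e^{1/4}\|R\|_Y+\|\cE\|_{Y'} .
\end{equation}

\subsection{In the region near $k_0$}

There is no small factor in \eqref{r1}, so the effect of $r_1$ on $q$ has to be computed. Put
\[
n=u_{r_1},\qquad n_0=2\beta_2(pq+\bar p\bar q)+2\beta_0(p\bar q+\bar pq).
\]

\begin{lemma}\label{lem:slave}
$\|w\Pi[u_p(n-n_0)]\|_{Y'}\la\e^{1/6}\|q\|_Y$.
\end{lemma}

We postpone the proof and first derive the estimate for $q$. From \eqref{Req},
\[
\cL q=iw\Pi\big[u_pn_0+u^{(2)}u_q\big]+iw\Pi\big[u_p(n-n_0)+u_pu_{r_2}+u^{(2)}u_r\big]+\Pi(\Res+\cE).
\]
The three terms in the second bracket are estimated by Lemma \ref{lem:slave} and by parts (c) and (b) of Proposition \ref{prop:tri}. Collecting the first harmonics in the first bracket gives
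\[
\Pi\big[u_pn_0+u^{(2)}u_q\big]=(\beta_2+2\beta_0)\Pi\big[2|p|^2q+p^2\bar q\big].
\]
Replacing $w$ by $\omega_0$ in this term costs $\la d\|q\|_Y$ in $L^1L^2$. Only the transversal part $q'=1_{|D-k_0|\ge d/2}\,q$ contributes to $(1-\Pi)[2|p|^2q+p^2\bar q]$. So dropping $\Pi$ costs $C\|p\|_{L^2L^\infty}\|pq'\|_{L^2L^2}\la\e^{1/4}\|q\|_Y$ in $L^1L^2$. We arrive at
\[
\cL q=i\nu_2(2|p|^2q+p^2\bar q)+\mathcal F,\qquad
\|\mathcal F\|_{Y'}\la\rho+\|r_2\|_Y+\e^{1/6}\|R\|_Y+\|\cE\|_{Y'} .
\]
All spectra here lie in $|k-k_0|\le2d$, where $\varpi\asymp1$.

Let $\cL q_1=\mathcal F$ with $q_1(0)=q(0)$, and write $q-q_1=p[W]$. Then $W$ solves \eqref{lin} with zero data and a source term, which in the original variables is $i\nu_2(2|p|^2q_1+p^2\bar q_1)$. By (H3) and Duhamel's formula,
\[
\|q-q_1\|_{L^\infty L^2}\la\|p\|_{L^2L^\infty}^2\|q_1\|_{L^\infty L^2}\la\|q_1\|_Y.
\]
The equation then gives $\|q-q_1\|_S\la\|q_1\|_Y$. Hence $\|q\|_Y\la\rho+\|\mathcal F\|_{Y'}$. Together with \eqref{r1} and \eqref{r2}, this yields
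\begin{equation}\label{Rbound}
\|R\|_Y\la\rho+\e^{1/6}\|R\|_Y+\|\cE\|_{Y'} .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:slave}]
Let $g=\Pi g$ be supported in $I$, let $\|q\|_Y=\|g\|_Y=1$, and put $H=u_p\bar g$. By \eqref{dual} it suffices to show that $|\iint P_\mu(n-n_0)H|\la\e^{1/6}$ for each block. We have $\|n_0\|_{L^2L^2}+\|H\|_{L^2L^2}\la1$.

In this proof we continue $r_1$ past $t_1$ as a free wave. This does not affect the integral or \eqref{r1}, and it makes the equation
\begin{equation}\label{wave}
(\partial_t^2+w^2)n=-2w^2(u_pu_q)
\end{equation}
hold on $\R^2$ in the sense of distributions. By \eqref{r1}, \eqref{block} and Bernstein's inequality, $\|P_\mu n\|_{L^\infty L^\infty}\la\mu$.

If $\mu=1/t_*$, then $\|H\|_{L^\infty L^1}\la\e^{1/2}$ gives $|\iint P_\mu n\,H|\la\e^{1/2}$ and $\|P_\mu H\|_{L^2L^2}\la\e^{1/2}$. This is enough. For the other blocks put
\[
M=\e^{1/6}\mu,\qquad H'=u_{Q_{<M}p}\,\overline{Q_{<M}g},\qquad
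H-H'=u_p\,\overline{Q_{\ge M}g}+u_{Q_{\ge M}p}\,\overline{Q_{<M}g}.
\]
Since $r_1$ is transversal, \eqref{mod} and Proposition \ref{prop:tri}(b) give
\[
\Big|\iint P_\mu n\,(H-H')\Big|\lesssim M^{-1/2}\|pP_\mu r_1\|_{L^2L^2}+M^{-1}\|p\|_S\|P_\mu n\|_{L^\infty L^\infty}\la\e^{1/6}+\e^{1/3}.
\]
Also $\|P_\mu(H-H')\|_{L^2L^2}\lesssim\mu^{1/2}\|H-H'\|_{L^2L^1}\la\mu^{1/2}M^{-1/2}\e^{1/2}\le\e^{1/3}$. So we may replace $H$ by $H'$, and $\|P_\mu H'\|_{L^2L^2}\la1$.

The space-time frequencies $(\tau,k)$ of $P_\mu H'$ satisfy one of
\[
(\tau,k)=-(2\omega_0,2k_0)+O(\e^{1/6}),\qquad\text{or}\qquad |k|\le2d,\quad\tau=(c_g+O(\e^{1/6}))k .
\]
These sets avoid $\tau^2=w^2$. On them $w^2/(\tau^2-w^2)$ equals $\beta_2+O(\e^{1/6})$ and $\beta_0+O(\e^{1/6})$, respectively. Since $H'$ decays rapidly in time, \eqref{wave} and Plancherel's theorem give
\[
\Big|\iint(n-n_0)P_\mu H'\Big|\lesssim\e^{1/6}\|u_pu_q\|_{L^2L^2}\|P_\mu H'\|_{L^2L^2}\la\e^{1/6}.\qedhere
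\]
\end{proof}

\section{Error Estimates}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Suppose that the solution exists on $I=[0,t_1)$ and satisfies
\begin{equation}\label{boot}
\|U\|_{L^\infty H^N}\le\e^{-5N\sigma},\qquad\|R\|_Y\le\e^{-\eta/2}\rho .
\end{equation}
This is true for small $t_1$. Both norms depend continuously on $t_1$, the second because $e^{-itw}R$ is $C^1$ with values in $L^2$. It is therefore enough to improve \eqref{boot}.

By the choice of $\Lambda$ and $N$,
\begin{equation}\label{high}
\|(1-P)U\|_{L^\infty H^{11}}\le\e^{\sigma(N-66)}\le\e^{10}.
\end{equation}
We bound $m$ using $z=z_a+R+(1-P)z$. Bernstein's inequality gives $\|U_a\|_{W^{10,\infty}}\lesssim\|p\|_{L^\infty}$. By \eqref{block} and \eqref{strich}, the norms of $R$ and $\sgn(D)R$ in $L^2W^{10,\infty}$ are $\la t_*^{1/4}\|R\|_Y\le t_*^{-1/12}\le\e^{1/6}$. Their norms in $L^\infty W^{10,\infty}$ are $\la\|R\|_Y\le\e^{2/3}$. For small $\sigma$ we obtain
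\[
\|m\|_{L^2(I)}\lesssim\e^{-\sigma},\qquad\|m\|_{L^\infty(I)}+\int_Im^3dt\la\e^{2/3}.
\]
Proposition \ref{prop:energy} now gives $\|U\|_{L^\infty H^N}\lesssim\e^{-4N\sigma}$, which improves the first bound in \eqref{boot}.

Next, \eqref{dual}, \eqref{pbounds}, \eqref{high} and Proposition \ref{prop:tri}(a) give
\begin{equation}\label{Ebound}
\|\cE\|_{Y'}\la\e\|R\|_Y+t_*^{1/3}\|R\|_Y^2+\e^5 .
\end{equation}
By \eqref{range} and \eqref{boot}, $t_*^{1/3}\|R\|_Y\le\e^{\eta/2}$. Thus \eqref{Rbound} becomes $\|R\|_Y\la\rho+\e^{\eta/2}\|R\|_Y$. If $\sigma$ is small enough in terms of $\eta$, this implies $\|R\|_Y\la\rho$ and improves the second bound in \eqref{boot}. So the solution exists on $[0,t_*]$.

The difference $U_a-\e\Psi[a]$ is $\la\e^{3/2}$ in $L^2$ and $\la\e^2$ in $L^\infty$. The $L^2$ estimate follows. For the uniform estimate it remains to bound $\|\hat R(t)\|_{L^1}$, and we use $R=q+r_1+r_2$ and \eqref{r2eq}. The functions $q$ and $r_1$, and the Duhamel integral of $(1-\Pi)\Res$, have spectra of measure $O(d)$. They contribute $\la d^{1/2}\rho=\e^{1/4}\rho$. The Duhamel integrals of $\mathcal G$ and $(1-\Pi)\cE$ contribute $\la(\e^{1/4}+\e^\eta)\rho$, by \eqref{r2} and \eqref{Ebound}. The free evolution of $r_2(0)$ contributes at most $C\|R(0)\|_{H^1}\le C\|U(0)-U_0^\e\|_{H^1}+\e^2$. Adding these bounds completes the proof.
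\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\e^2t_*\le\e^{-3}$. By Proposition \ref{prop:Aeps}, $a=A_\e$ satisfies (H1)--(H3) for small $\e$. Proposition \ref{prop:stab} gives existence and \eqref{main3}. Combining it with \eqref{compare} gives \eqref{main1} and \eqref{main2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Take $\eta=1/6$, $\rho=\e^{3/2}$ and $t_*=\e^{-4}$. An integration by parts shows that $\|\e\Psi[B]\|_{L^2}^2=4\e\|B\|_{L^2}^2+O(\e^2\|B\|_{H^1}^2)$ for every envelope $B$. The first claim follows from \eqref{main2} and conservation of $\|A\|_{L^2}$.

By Proposition \ref{prop:profile} and \eqref{Fbounded}, $|\hat A(K,T)|$ is bounded by $C_n\jb K^{-n}$ for each $n$ and converges as $T\to\infty$. Its limit $F_\infty$ has $\|F_\infty\|_{L^2}=\|A_0\|_{L^2}$. At $T=\tau/\e$ we have $T(L_\e-L_0)(K)\to\tau\omega'''(k_0)K^3/6$. So \eqref{main3} and dominated convergence give
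\[
\lim_{\e\to0}\mathrm{err}(\tau\e^{-3})=\frac{\|(e^{i\tau\omega'''(k_0)K^3/6}-1)F_\infty\|_{L^2}}{\|A_0\|_{L^2}}>0 .
\]
At this time $f=\e\Psi[A_\e-A]$ has $\|f\|_{L^2}\asymp\e^{1/2}$. Proposition \ref{prop:profile} gives $\|X(A_\e-A)\|_{L^2}\lesssim T$, so $\|(x+c_gt)f\|_{L^2}\lesssim\e^{-3/2}$. The inequality $\|f\|_{L^2}^3\lesssim\|f\|_{L^\infty}^2\|(x+c_gt)f\|_{L^2}$ then yields $\|f\|_{L^\infty}\gtrsim\e^{3/2}$. On the other hand, $\|U-\e\Psi[A_\e]\|_{L^\infty}\le\e^{3/2+1/12}$ by Proposition \ref{prop:stab}.

Finally, $\omega'''$ is analytic and is nonzero near $0$ and near infinity, so it has finitely many zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H3}]
Conservation of mass and energy bounds $\|A\|_{L^\infty H^1}$. For the defocusing cubic equation on the line, Planchon and Vega \cite[Section 2.1]{PV} proved that
\[
\iint_{\R^2}(\partial_X|A|^2)^2+|A|^6\,dX\,dT\lesssim\sup_T\|A\|_{L^2}^2\|A\|_{\dot H^{1/2}}^2 .
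\]
Since $\|A\|_{L^\infty}^5\lesssim\|A\|_{L^6}^3\|\partial_X|A|^2\|_{L^2}$, we get $\|A\|_{L^5L^\infty}\lesssim1$. By H\"older's inequality,
\[
\int_0^{\e^2t_*}\|A\|_{L^\infty}^2dT\lesssim(\e^2t_*)^{3/5}=c^{3/5}|\log\e| .
\]
Let $a=\chi_\e(D)A$, so that $\|a\|_{L^\infty}\lesssim\|A\|_{L^\infty}$. Then (H1) holds. For small $c$, Gronwall's inequality gives (H3) and $\|A\|_{H^3}\lesssim\e^{-\sigma/4}$. Since $|L_\e-L_0|\lesssim\e|K|^3$ and $|1-\chi_\e|\lesssim\e K^2$, we have $\|\cD\|_{L^2}\lesssim\e(1+\|A\|_{H^3})^3$, which gives (H2). Finally $\|A-a\|_{H^1}\lesssim\e^{1-\sigma/4}$. The theorem now follows from Proposition \ref{prop:stab}.
\end{proof}

\section{Appendix}

We begin with two elementary lemmas.

\begin{lemma}\label{lem:omega}
For $k>0$ we have $-\omega''(k)\asymp k\jb k^{-5/2}$. For $0<\mu\le\lambda$ and all choices of signs,
\begin{equation}\label{resonance}
|w(\mu)\pm w(\lambda)\pm w(\mu+\lambda)|\gtrsim\mu\lambda^2\jb\lambda^{-5/2}.
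\end{equation}
Moreover $0<c_g<1$ and $\nu_1>0>\nu_2$.
\end{lemma}

\begin{proof}
With $\theta=\tanh k$ we have $4\omega^3\omega''=2k^2\theta\theta''-(\theta-k\theta')^2<0$. Also $\omega''\sim-k$ at $0$ and $\omega''\sim-\frac14k^{-3/2}$ at infinity. This proves the first claim, and $0<c_g<\omega'(0)=1$. The left side of \eqref{resonance} is at least
\[
w(\mu)+w(\lambda)-w(\mu+\lambda)=\int_0^\mu\!\!\int_0^\lambda|\omega''(s+s')|\,ds'\,ds ,
\]
which gives \eqref{resonance}. Finally, $\omega'=(\theta+k\theta')/(2\sqrt{k\theta})\ge\sqrt{\theta'}$, so $1-c_g^2\le\tanh^2k_0$. Since $\beta_2=\coth^2k_0$, we get $\beta_2+2\beta_0\le-\coth^2k_0$.
\end{proof}

\begin{lemma}\label{lem:mult}
If $b$ and all its derivatives are $O(\jb{k_1}^{\alpha_1}\jb{k_2}^{\alpha_2}\jb{k_3}^3)$, then
\[
|\mathcal M_b(f_1,f_2,f_3)|\lesssim\|f_1\|_{H^{\alpha_1}}\|f_2\|_{H^{\alpha_2}}\|f_3\|_{W^{5,\infty}} .
\]
\end{lemma}

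\begin{proof}
Split each $f_j$ smoothly into pieces $f_{j,n}$ with spectrum in $[n-1,n+1]$, $n\in\mathbb Z$. The symbol, smoothly localized near $(n_1,n_2)$, has an integrable kernel. So a triple of pieces contributes at most
\[
C\jb{n_1}^{\alpha_1}\jb{n_2}^{\alpha_2}\jb{n_3}^3\|f_{1,n_1}\|_{L^2}\|f_{2,n_2}\|_{L^2}\|f_{3,n_3}\|_{L^\infty},
\]
and only if $|n_1+n_2+n_3|\le3$. Use $\|f_{3,n}\|_{L^\infty}\lesssim\jb n^{-5}\|f_3\|_{W^{5,\infty}}$, and apply Cauchy--Schwarz for fixed $n_3$.
\end{proof}

We turn to the NLS flow. Suppose that $L''$ stays in a compact subset of $(-\infty,0)$ and has bounded derivatives, as $L_\e''$ does uniformly for $0\le\e\le1$. Let $K_X$ solve $X+TL'(K_X)=0$. The stationary phase formula states that for $T\ge1$,
\begin{equation}\label{sp}
(e^{iTL(D)}\check G)(X)=\frac{e^{i(XK_X+TL(K_X)-\pi/4)}}{\sqrt{T|L''(K_X)|}}G(K_X)+O(T^{-3/2}\|G\|_{H^3}).
\end{equation}
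It is uniform in $X$, because the Morse coordinate is a global diffeomorphism whose derivatives, and those of its inverse, are uniformly bounded.

Put $\kappa=\nu_2/(2\nu_1)$. We call $F\in C^1([1,\infty),\Sc)$ a \emph{scattering profile} if
\begin{equation}\label{profile}
F=O_\Sc(T^\delta)\ \text{ for every }\delta>0,\qquad\partial_TF=i\kappa T^{-1}|F|^2F+O_\Sc(T^{-3/2}).
\end{equation}
The cubic term only rotates the phase of $F$. Hence
\begin{equation}\label{Fbounded}
|F(K,T)|\le C_n\jb K^{-n}\ \text{ for all }n,\qquad\text{and}\quad\lim_{T\to\infty}|F(K,T)|\ \text{ exists}.
\end{equation}
For the corresponding potentials in \eqref{lin}, Gronwall's inequality gives growth like $T^C$, with $C$ depending on the size of $F$. The next proposition makes the exponent arbitrarily small. This is what allows envelopes of any size.

\begin{proposition}\label{prop:lin}
Let $F$ be a scattering profile and let $C_0,\gamma>0$. There are $C,\e_1>0$ such that the following holds for $0\le\e\le\e_1$ and every $T_*\ge1$. If $|a|\le C_0$ on $[0,T_*]$ and
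\[
\|a(T)-e^{iTL_\e(D)}\check F(T)\|_{L^\infty}\le C_0T^{-1/2}(T^{-1/8}+\e)\qquad(1\le T\le T_*),
\]
then solutions of \eqref{lin} satisfy $\|W(T)\|_{L^2}\le C\jb T^\gamma\|W(T')\|_{L^2}$ for $0\le T'\le T\le T_*$.
\end{proposition}

\begin{proof}
Write $L=L_\e$, $b=e^{iTL(D)}\check F$ and $W=e^{iTL(D)}\check G$. Norms are $L^2$ norms or operator norms on $L^2$, and $o(1)$ refers to the joint limit $T\to\infty$, $\e\to0$. By \eqref{sp}, $|b|\lesssim T^{-1/2}$. Therefore
\[
T\partial_TG=2i\cP G+i\cQ\bar G+o(1)\|G\| ,
\]
where $\cP$ and $\cQ$ are uniformly bounded, $\cP$ is self-adjoint, and their kernels are
\[
\frac{\nu_2T}{\sqrt{2\pi}}e^{iT(L(K')-L(K))}\widehat{|b|^2}(K-K'),\qquad
\frac{\nu_2T}{\sqrt{2\pi}}e^{-iT(L(K)+L(K'))}\widehat{b^2}(K+K').
\]
Put $\xi=K-K'$, $K_m=(K+K')/2$ and $y=T^{-1/2}D_K$. Real even functions of $y$ commute with complex conjugation. If $\phi$ is a constant plus a Schwartz function, Fourier inversion gives $\|[\phi(y),B]\|\lesssim\|[y,B]\|$ for any operator $B$. In particular $[\phi(y),F]=o(1)$.

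\emph{Step 1: the operator $\cP$.} Integration by parts in
\[
\widehat{|b|^2}(\xi)=(2\pi)^{-1/2}\int e^{iT(L(K+\xi)-L(K))}F(K+\xi)\bar F(K)\,dK
\]
gives $|\widehat{|b|^2}(\xi)|\lesssim T^\delta\jb{T\xi}^{-5}$. Applying $\partial_K+\partial_{K'}$ to the kernel of $\cP$ multiplies it by $O(T|\xi|)$. Schur's test then gives $[y,\cP]=O(T^{\delta-1/2})$.

In the integral for $\cP G$, replace $G(K')$ by $G(K)$ and the phase by $-T\xi L'(K)$. The error is $O(T^{\delta-1}\|G\|_{H^1})$, and what remains is $\nu_2T|b(-TL'(K))|^2G(K)$. By \eqref{sp}, \eqref{Fbounded} and $L''(K)=-2\nu_1+O(\e|K|)$, we conclude that
\begin{equation}\label{Pfacts}
[\phi(y),\cP]=o(1),\qquad\cP\chi(y)=\kappa|F|^2\chi(y)+o(1).
\end{equation}

\emph{Step 2: the operator $\cQ$.} Apply \eqref{sp} to the convolution that defines $\widehat{b^2}(2K_m)$, whose phase is $s\mapsto L(K_m+s)+L(K_m-s)$. The remainder is $O(T^{\delta-3/2}\jb{K_m}^{-2})$, and it contributes $o(1)$ to $\cQ$ by Schur's test. So we may replace $\cQ$ by the operator with the symmetric kernel
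\[
T^{1/2}H(K_m)e^{iT\Theta},\qquad H=\frac{\nu_2e^{-i\pi/4}F^2}{\sqrt{4\pi|L''|}},\qquad\Theta=2L(K_m)-L(K)-L(K')\asymp\xi^2 .
\]
For $M\ge1$ write $\cQ=\cQ_M+\cQ^M$, where the kernel of $\cQ_M$ carries the cutoff $\chi(T^{1/2}\xi/M)$. For fixed $M$, Schur's test allows us to replace $F(K_m)$ by $F(K)$, $|L''|$ by $2\nu_1$, and $\Theta$ by $\nu_1\xi^2/2$ in $\cQ_M$. Thus
\begin{equation}\label{Qnear}
\cQ_M=\kappa F^2\theta_M(y)+o(1),\qquad
\theta_M(y)=\sqrt{\frac{\nu_1}{2\pi}}\,e^{-i\pi/4}\int e^{i\nu_1s^2/2-isy}\chi(s/M)\,ds .
\end{equation}
The function $\theta_M$ is even and Schwartz. By stationary phase it is bounded uniformly in $M$, and $\theta_M(0)=1+O(1/M)$.

In $\cQ^MG$ integrate by parts twice in $K'$, using $|\partial_{K'}\Theta|\asymp|\xi|$. Each integration gains $(T|\xi|)^{-1}$. Each derivative costs at most $CT^{1/2}$, or turns $G$ into $iT^{1/2}yG$. The resulting kernels are $O(T^{-1/2}\xi^{-2})$ and are supported in $|\xi|\ge MT^{-1/2}$. Hence $\|\cQ^MG\|\lesssim M^{-1}(\|G\|+\|y^2G\|)$. For even $\phi\in C_c^\infty$, it follows that $\cQ^M\phi(y)$ and its transpose $\phi(y)\cQ^M$ are $O(1/M)$. Since $M$ is arbitrary, \eqref{Qnear} gives
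\begin{equation}\label{Qcomm}
[\phi(y),\cQ]=o(1).
\end{equation}
Finally, let $\mathcal N$ be the operator whose kernel is that of $\cQ^M$ divided by $T\Theta$. Schur's test and \eqref{profile} give, with constants independent of $M$,
\begin{equation}\label{NF}
\mathcal N=O(1/M),\qquad T\partial_T\mathcal N=i\cQ^M+O(1/M).
\end{equation}

\emph{Step 3: a weight and a normal form.} Fix a large number $B$ and put $M=B^5$. In the rest of the proof, $C$ and $O(\cdot)$ do not depend on $B$. Choose an even $\psi\in C_c^\infty(\R\setminus\{0\})$ with $0\le\psi\le1$, equal to $1$ on so large a set that
\[
|\theta_M-\chi^2|+|\chi^3-\chi|+|y\chi'|\le C(\psi+1/M).
\]
Let $h(y)=\exp\big(2B^3\int_0^{|y|}\psi(s)^2\,ds/s\big)$. Then $h\ge1$, $h$ is constant outside a compact set, and $T\partial_Th(y)=-B^3\psi(y)^2h(y)$. By \eqref{Pfacts} and \eqref{Qcomm}, $G_1=h(y)G$ solves
\[
T\partial_TG_1=2i\cP G_1+i\cQ\bar G_1-B^3\psi(y)^2G_1+o(1)\|G_1\| .
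\]
Take $T\ge T_B$ and $\e\le\e_1$, so that all the $o(1)$ terms here and below are at most $B^{-2}$. By \eqref{Qnear} and \eqref{NF}, $G_2=G_1-\mathcal N\bar G_1$ has $\|G_2\|\asymp\|G_1\|$ and solves
\[
T\partial_TG_2=2i\cP G_2+i\kappa F^2\chi(y)^2\bar G_2-B^3\psi(y)^2G_2+O(\mathcal R),\qquad
\mathcal R=\|\psi(y)G_2\|+B^{-2}\|G_2\| .
\]

\emph{Step 4: the energy.} Put $\varphi=\bar F\chi(y)G_2$. By \eqref{profile} and \eqref{Pfacts},
\[
T\partial_T\varphi=i\kappa|F|^2(\varphi+\bar\varphi)-B^3\psi(y)^2\varphi+O(\mathcal R).
\]
The first term is purely imaginary, so $T\partial_T\|\re\varphi\|^2\le C\mathcal R\|\re\varphi\|$. In the derivative of $\|G_2\|^2$ the operator $\cP$ drops out. The next term gives $2\re\int i\kappa\bar\varphi^2$, up to commutators of size $o(1)$. Therefore
\[
T\partial_T\|G_2\|^2\le C\|\re\varphi\|\|G_2\|-2B^3\|\psi(y)G_2\|^2+C\mathcal R\|G_2\| .
\]
The energy $\mathcal H=\|G_2\|^2+B^2\|\re\varphi\|^2$ thus satisfies
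\[
T\partial_T\mathcal H\le\frac CB\mathcal H+CB\mathcal H^{1/2}\|\psi(y)G_2\|-2B^3\|\psi(y)G_2\|^2\le\frac{C'}B\mathcal H ,
\]
with $C'$ independent of $B$. It is equivalent to $\|W\|^2$, with constants depending on $B$. Choose $B\ge C'/\gamma$, and use Gronwall's inequality on $[0,T_B]$.
\end{proof}

To apply this we write the cubic term in Fourier variables, as in \cite{KP}. The Fourier transform of $e^{-iTL_\e(D)}(|b|^2b)$, for $b=e^{iTL_\e(D)}\check F$, is
\[
\mathcal C_\e[F](K)=\frac1{2\pi}\iint e^{iT\Phi_\e}F(K+\xi)F(K+\zeta)\bar F(K+\xi+\zeta)\,d\xi\,d\zeta,
\]
\[
\Phi_\e=-\xi\zeta\int_0^1\!\!\int_0^1\ell''(\e(K+s\xi+s'\zeta))\,ds\,ds',\qquad\Phi_0=2\nu_1\xi\zeta .
\]
For $\Gamma$ in a bounded subset of $\Sc(\R^3)$, Plancherel's theorem in $(\xi,\zeta)$ gives
\begin{equation}\label{osc}
\frac1{2\pi}\iint e^{2i\nu_1T\xi\zeta}\Gamma(K,\xi,\zeta)\,d\xi\,d\zeta=\frac{\Gamma(K,0,0)}{2\nu_1T}+O_\Sc(T^{-2})\qquad(T\ge1).
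\end{equation}
In particular the left side is $O_\Sc(\jb T^{-1})$ for all $T\ge0$.

\begin{proposition}\label{prop:profile}
If $A_0\in\Sc$, then $F=e^{-iTL_0}\hat A$ is a scattering profile.
\end{proposition}

\begin{proof}
The solution is global and remains in $\Sc$. After rescaling $X$ and $A$ we may assume $\nu_1=1$ and $\nu_2=-2$, so that $\kappa=-1$. By \cite[Theorem 1.10]{DZ}, uniformly in $X$,
\[
A(X,T)=T^{-1/2}\alpha(\tfrac X{2T})\exp\Big(\frac{iX^2}{4T}-i\nu(\tfrac X{2T})\log2T\Big)+O(T^{-5/8}).
\]
Here $\nu=-\frac1{2\pi}\log(1-|\mathsf r|^2)=2|\alpha|^2$ and, with $\Gamma$ denoting Euler's function,
\[
\arg\alpha(K)=\frac1\pi\int_{-\infty}^K\log(K-s)\,d\log(1-|\mathsf r(s)|^2)+\frac\pi4+\arg\Gamma(i\nu(K))+\arg\mathsf r(K).
\]
The reflection coefficient $\mathsf r$ of $A_0\in\Sc$ belongs to $\Sc$ and has $\sup|\mathsf r|<1$; see \cite[Section 1]{DZ}. Since $\arg\Gamma(i\nu)=\arg\Gamma(1+i\nu)-\pi/2$, the function $\alpha$ is $\mathsf r$ times a smooth function whose derivatives grow at most polynomially. So $\alpha\in\Sc$, and $\sqrt2e^{i\pi/4}\alpha e^{-i\nu\log2T}$ is a scattering profile. By \eqref{sp}, Proposition \ref{prop:lin} applies to this profile with $a=A$ and $\e=0$.

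Let $J$ be either $\partial_X$ or $iX-2T\partial_X$. Both commute with the linear equation and satisfy
\[
J(f\bar gh)=(Jf)\bar gh+f\,\overline{Jg}\,h+f\bar g\,Jh .
\]
Also $\|f\|_{L^\infty}^2\lesssim\jb T^{-1}\|f\|_{L^2}\max_J\|Jf\|_{L^2}$. Let $M_n(T)$ be $1$ plus the supremum, over $[0,T]$, of the $L^2$ norms of all words of length at most $n$ in these operators applied to $A$.

A word of length $n\ge1$ applied to $A$ solves \eqref{lin} with a source. The source is a sum of products of three factors whose orders are at most $n-1$ and add up to $n$. It vanishes for $n=1$. For $n\ge2$ the lowest order is at most $n-2$, so the source is $O(\jb T^{-1}M_{n-1}^{5/2}M_n^{1/2})$ in $L^2$. Hence $M_n\lesssim\jb T^\delta M_{n-1}^{5/2}M_n^{1/2}$ for every $\delta>0$. By induction $M_n\lesssim\jb T^\delta$ for all $n$ and $\delta$, which means that $F=O_\Sc(\jb T^\delta)$. The second condition in \eqref{profile} follows from $\partial_TF=i\nu_2\mathcal C_0[F]$ and \eqref{osc}.
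\end{proof}

\begin{proposition}\label{prop:Aeps}
Let $A_0\in\Sc$ and $\sigma>0$. For small $\e$, the envelope $a=A_\e$ satisfies (H1)--(H3) on $[0,\e^{-3}]$, and
\begin{equation}\label{compare}
\|A_\e-A\|_{L^2}\lesssim\e+\min(1,\e T),\qquad\|A_\e-A\|_{L^\infty}\lesssim\e^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
With $F$ as in Proposition \ref{prop:profile}, we have $\hat A_\e=e^{iTL_\e}\chi_\e F$. Moreover
\begin{equation}\label{cut}
\|(1-\chi_\e)F\|_{L^1\cap L^2}\lesssim\e^3,\qquad(1-\chi_\e)F=O_\Sc(\e\jb T^\delta).
\end{equation}
So (H3) follows from Proposition \ref{prop:lin} with $\gamma=\sigma/4$. By \eqref{sp} and \eqref{Fbounded}, $\|A_\e\|_{H^1}\lesssim1$ and $\|A_\e\|_{L^\infty}\lesssim\jb T^{-1/2}$ on our interval. This gives (H1).

For (H2), write
\[
e^{-iTL_\e}\hat\cD=i\nu_2\big(\chi_\e\mathcal C_0[F]-\mathcal C_0[\chi_\e F]\big)+i\nu_2\big(\mathcal C_0[\chi_\e F]-\mathcal C_\e[\chi_\e F]\big).
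\]
The first difference is $O_\Sc(\e\jb T^{\delta-1})$ by \eqref{osc} and \eqref{cut}. In the second, the amplitude $\Gamma(K,\xi,\zeta)$ is supported where $|(K,\xi,\zeta)|\lesssim\e^{-1/2}$. In $\mathcal C_\e$ replace $\xi$ by the variable $\xi'$ defined by $\Phi_\e=2\nu_1\xi'\zeta$. By the implicit function theorem, $\xi=\xi'h(\e K,\e\xi',\e\zeta)$ for a fixed smooth $h$ with $h(0)=1$. The phase becomes $\Phi_0$, and the new amplitude $\Gamma(K,\xi,\zeta)\,\partial\xi/\partial\xi'$ differs from $\Gamma(K,\xi',\zeta)$ by $O_\Sc(\e\jb T^\delta)$. By \eqref{osc}, the second difference is also $O_\Sc(\e\jb T^{\delta-1})$. Integrating in $T$ with $\delta=\sigma/4$ gives (H2).

The $L^2$ bound in \eqref{compare} follows from $|L_\e-L_0|\lesssim\e|K|^3$, \eqref{Fbounded} and \eqref{cut}. The same argument in $L^1_K$ gives the uniform bound for $T\le1$. For $T\ge1/\e$, both $A$ and $A_\e$ are $O(\e^{1/2})$. For $1\le T\le1/\e$, write
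\[
(e^{iTL_\e}-e^{iTL_0})F=iT\int_0^1e^{iT(sL_\e+(1-s)L_0)}G\,ds,\qquad G=(L_\e-L_0)F .
\]
Here $\|G\|_{L^\infty}\lesssim\e$ and $\|G\|_{H^3}\lesssim\e T^\delta$. By \eqref{sp}, the inverse Fourier transform is $O(\e T^{1/2})=O(\e^{1/2})$.
\end{proof}

\end{document}
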